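\documentclass[english,10pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\reg}{\textup{reg}}
\newcommand{\Sym}{\textup{Sym}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{conj*}{Conjecture}
\newtheorem{question}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{const}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

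\begin{document}

\title{On regular foliations on rationally connected orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Touzet's conjecture predicts that regular foliations on rationally connected manifolds have algebraic leaves.
We show that the conjecture does not extend to rationally connected orbifolds, even when the rational curves are required to avoid the singular points.
We construct a projective threefold with forty points of type $\frac12(1,1,1)$ and no other singularity, whose smooth locus is rationally connected and simply connected.
It carries a regular foliation by curves with nef and big canonical class and Zariski dense leaves.
The smooth case remains open. We show that it contains a non-rationality problem for quotients of the bidisc by reflection groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Positivity of tangent bundles tends to force foliations to be singular.
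The first instance is Bott's theorem that $\p^n$ has no regular foliation (\cite{bott}).
In \cite{ad}, Araujo and Druel studied Fano foliations, for which the positivity lies along the leaves.
They proved that when the general leaf is algebraic with log canonical singularities, the closures of the general leaves meet at a point (\cite[Proposition 5.3]{ad}).
When the positivity lies in the ambient space, the weakest natural assumption is rational connectedness, and one expects the following (see \cite{druel}).

\begin{conj*}[Touzet]
A regular foliation on a rationally connected complex projective manifold is algebraically integrable.
\end{conj*}

For surfaces this follows from Brunella's classification \cite{brunella}.
Druel proved the conjecture for weak Fano manifolds in \cite{druel}, and Figueredo obtained results for codimension one foliations on threefolds in \cite{figueredo}.
More recently, the codimension one case of Druel's theorem was extended to foliations with small singular set in \cite[Theorem 1.4]{dppt}.
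In positive characteristic the analogous statement already fails for rational surfaces (\cite{fmst}).

The minimal model program does not preserve smoothness, so it is natural to test the conjecture on varieties with mild singularities.
Some care is needed in formulating the question.
If $E$ is the elliptic curve with an automorphism of order $3$ fixing the origin, then $(E\times E)/\mu_3$ is a rational surface.
It inherits the linear foliations of $E\times E$, most of which are not algebraically integrable (compare \cite{lins_neto}).
However, the smooth locus of this surface contains no complete rational curve and has infinite fundamental group.
So it is not rationally connected as an orbifold.

We say that a smooth quasi-projective variety is \emph{rationally connected} if two general points of it lie on a complete rational curve contained in it.
Our main result says that the conjecture fails for varieties whose smooth locus has this property.
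Regular foliations on varieties with quotient singularities are defined in Section~\ref{section:orbifolds}.

\begin{thm}\label{thma}
There exist a normal projective threefold $X$ and a foliation $\sF\subset T_X$ of rank $1$ with the following properties.
\begin{enumerate}
\item The singular locus of $X$ consists of $40$ points of type $\frac12(1,1,1)$. In particular, $X$ is terminal.
\item The smooth locus $X_\reg$ is rationally connected and simply connected.
\item The foliation $\sF$ is regular in the orbifold sense. In particular, it has no singular point on $X_\reg$.
\item The canonical class $K_\sF$ is nef and big.
\item The leaf of $\sF$ through a very general point is Zariski dense in $X$.
\end{enumerate}
\end{thm}

The singular locus can be made of arbitrarily large codimension.

\begin{cor}\label{corb}
For every $n\ge 3$ there is a normal projective variety of dimension $n$, smooth outside finitely many points of type $\frac12(1,\ldots,1)$, whose smooth locus is rationally connected and simply connected, and which carries a foliation of codimension $2$ that is regular in the orbifold sense and has Zariski dense very general leaves.
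\end{cor}

These results fall short of deciding Touzet's conjecture, because $X$ is singular.
They do restrict the possible proofs.
No argument can succeed if it uses only simple connectedness, deformations of free rational curves, and tools that remain valid on orbifolds, such as Hodge theory and Bott's vanishing theorem.

The foliation of Theorem~\ref{thma} is a holomorphic billiard.
We start from the geodesic flow of a holomorphic metric, degenerate along a curve, on a product of curves $S$.
This flow extends to a regular foliation on a conic bundle $Y\to S$.
A reflection of $S$ preserving the metric fixes a divisor in $S$, so dividing by it can lower the Kodaira dimension of $S$.
On $Y$ it fixes only a union of leaves, and the resulting singularities of the quotient can be resolved without affecting regularity.
Sixteen reflections suffice to turn $S$ into a del Pezzo surface.
The singular points of $X$ lie over the points where two mirrors cross.

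If the mirrors do not cross, the construction produces a manifold.

\begin{thm}\label{thmc}
Let $S$ be a smooth projective surface with $K_S$ ample and $\Omega^1_S=\sK_1\oplus\sK_2$ a sum of line bundles.
Let $\sigma$ be an involution of $S$ that exchanges $\sK_1$ and $\sK_2$ and has a fixed point.
Suppose that $\sK_1\otimes\sK_2\subset\Sym^2\Omega^1_S$ has a nonzero $\sigma$-invariant section whose divisor is smooth.

Then there are a smooth projective threefold $X$, a surjective morphism $X\to S/\sigma$ with general fiber $\p^1$, and a regular foliation $\sF$ of rank $1$ on $X$ such that $K_\sF$ is big and the very general leaf is Zariski dense.
In particular, if Touzet's conjecture holds in dimension $3$, then $S/\sigma$ is not rational.
\end{thm}

The surfaces $S$ of Theorem~\ref{thmc} are uniformized by the bidisc.
When $S$ is a free quotient of a product of curves, the quotients $S/\sigma$ are among the semi-isogenous mixed surfaces of Cancian and Frapporti (\cite{cf}).
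We do not know whether one of them is rational (see Question~\ref{question}).

Several ingredients of the construction are classical.
Smooth hypersurfaces of holomorphic symplectic manifolds are a well-known source of regular foliations (see \cite{hv} and \cite{ac}).
Our choice of hypersurface is suggested by the degeneration of a K3 surface to the cone over a canonical curve, which is the one-point compactification of the cotangent bundle of the curve (\cite{del}).
To prove that the leaves are Zariski dense we use Ziglin's method (\cite{ziglin}).

Here is the plan of the paper.
Section~\ref{section:orbifolds} collects the facts on foliations that we need.
In Section~\ref{section:geodesic} we compactify the geodesic flow.
In Section~\ref{section:reflections} we study the action of reflections and prove Theorem~\ref{thmc}.
Section~\ref{section:example} contains the proofs of Theorem~\ref{thma} and Corollary~\ref{corb}.

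\medskip

\noindent {\bf Notation and conventions.}
All varieties are irreducible and defined over $\C$.
We write $X_\reg$ for the smooth locus of $X$.
A point of type $\frac12(1,\ldots,1)$ is a singularity analytically isomorphic to the origin of $\C^n/\{\pm1\}$.
A point is \emph{very general} if it lies outside a countable union of proper closed subvarieties.
A smooth divisor is understood to be reduced.


\section{Regular foliations on orbifolds}\label{section:orbifolds}

As in \cite[Definition 2.1]{ad}, a foliation on a normal variety $X$ is a nonzero saturated subsheaf $\sF\subsetneq T_X$ closed under the Lie bracket.
Its canonical class is defined by $\sO_X(-K_\sF)\simeq\det(\sF)$.

\begin{defn}
Let $X$ be a variety with quotient singularities.
A foliation $\sF$ on $X$ is \emph{regular in the orbifold sense} if every point of $X$ has an analytic neighborhood of the form $U/G$, where $U$ is a manifold and $G$ is a finite group acting freely in codimension one, such that the foliation induced on $U$ is a subbundle of $T_U$.
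\end{defn}

On $X_\reg$ this is the usual notion of regularity.
The next lemma allows us to resolve quotient singularities along leaves.

\begin{lemma}\label{lemma:resolution}
Let $Y$ be a complex manifold of dimension $3$, and $\sG$ a regular foliation of rank $1$ on $Y$.
Let $\sigma$ be an involution of $Y$ preserving $\sG$, whose fixed locus $\Sigma$ is a curve tangent to $\sG$.
Let $b:Y'\to Y$ be the blow-up along $\Sigma$, and $q:Y'\to X=Y'/\sigma$ the quotient. Then the following holds.
\begin{enumerate}
\item The foliation $\sG'$ induced on $Y'$ is regular, and $\sG'\simeq b^*\sG$.
\item The fixed locus of $\sigma$ on $Y'$ is the exceptional divisor $E$, and $\sigma$ acts trivially on $\sG'|_E$.
\item The quotient $X$ is smooth, the foliation $\sF$ induced on $X$ is regular, and $q^*\sF\simeq\sG'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work near a point $y\in\Sigma$. Let $v$ be a local generator of $\sG$.
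It is tangent to $\Sigma$, so $\sigma_*v=v$ along $\Sigma$.
Replacing $v$ with $v+\sigma_*v$, we may assume that $v$ is $\sigma$-invariant.
By linearizing $\sigma$, we find a germ of surface through $y$, transverse to $\Sigma$, on which $\sigma$ acts by $-1$ in suitable coordinates $(y_1,y_2)$.
The flow of $v$ then provides coordinates $(t,y_1,y_2)$ on $Y$ such that
$$
v=\partial_t \qquad\text{and}\qquad \sigma(t,y_1,y_2)=(t,-y_1,-y_2).
$$
In these coordinates $Y'$ is the product of the $t$-disc with the blow-up of the plane at the origin.
The quotient $X$ is the product of the $t$-disc with the minimal resolution of $\C^2/\{\pm1\}$.
On both spaces the foliation is generated by $\partial_t$, and the three statements follow.
\end{proof}

We will use the following theorem to detect Zariski dense leaves.

\begin{thm}[{\cite{bonnet}}]\label{thm:bonnet}
If a foliation on a variety has no nonconstant rational first integral, then the leaf through a very general point is Zariski dense.
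\end{thm}

\begin{lemma}\label{lemma:ziglin}
Let $\sG$ be a regular foliation of rank $1$ on a smooth projective threefold $Y$, and $\Sigma\subset Y$ a compact leaf.
Suppose that the normal bundle $\sN$ of $\Sigma$ has an invertible quotient of negative degree.
Then $\sG$ has no nonconstant rational first integral.
\end{lemma}

\begin{proof}
Fix $y\in\Sigma$. The bundle $\sN$ is flat, and its monodromy is the linear holonomy $\pi_1(\Sigma,y)\to\textup{GL}(\sN_y)$.
Let $H$ be the identity component of the Zariski closure of the image of this representation.

Suppose that $H$ is solvable. Then it preserves a line.
Hence the pullback of $\sN$ to a finite \'etale cover of $\Sigma$ is an extension of two flat line bundles, which have degree $0$.
Such an extension has no nonzero map to a line bundle of negative degree, contrary to the assumption.
So $H$ is not solvable, and therefore it contains $\textup{SL}(\sN_y)$.

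Now we argue as in \cite{ziglin}. Let $h$ be a nonconstant rational first integral.
On a germ of surface transverse to $\Sigma$ at $y$, write $h=h_1/h_2$ with $h_1$ and $h_2$ holomorphic.
Let $\textup{in}(h)$ be the quotient of the homogeneous terms of lowest degree of $h_1$ and $h_2$.
This is a nonzero homogeneous rational function on $\sN_y$, and it is invariant under the linear holonomy.
If $\textup{in}(h)$ is a constant $c$, then $\textup{in}(h-c)$ has positive degree.
So we may assume that $\textup{in}(h)$ is not constant.
Its stabilizer is Zariski closed, and thus contains $\textup{SL}(\sN_y)$.
This is impossible, since $\textup{SL}(\sN_y)$ has a dense orbit in $\sN_y$.
\end{proof}


\section{Geodesic foliations}\label{section:geodesic}

\begin{const}\label{const:Y}
Let $S$ be a smooth projective surface such that $\Omega^1_S=\sK_1\oplus\sK_2$ is a sum of line bundles.
Then $\sK_1\otimes\sK_2\simeq\sO_S(K_S)$. We view this line bundle as a subbundle of $\Sym^2\Omega^1_S$.
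Since line fields are integrable, near every point of $S$ there are analytic coordinates $(x_1,x_2)$ such that $dx_i$ generates $\sK_i$.
We call such coordinates \emph{adapted}.

Let $s\in H^0(S,\sK_1\otimes\sK_2)$ be a nonzero section with smooth divisor.
In adapted coordinates we write it as $s(x_1,x_2)\,dx_1dx_2$, and we set $s_i=\partial s/\partial x_i$.

Let $P\to S$ be the bundle of lines in $\sK_1\oplus\sK_2\oplus\sO_S$.
Adapted coordinates give homogeneous coordinates $[\xi_1:\xi_2:w]$ on its fibers.
The open subset $\{w=1\}$ is the cotangent bundle $T^*S$, the point $[\xi_1:\xi_2:1]$ being the covector $\xi_1dx_1+\xi_2dx_2$.
We set
$$
Y:=\{\xi_1\xi_2=s\,w^2\}\subset P,\qquad Y_0:=Y\cap T^*S,
$$
and denote by $p:Y\to S$ the projection, which is a conic bundle.
The divisor $D:=Y\cap\{w=0\}$ is the disjoint union of the two sections $[0:1:0]$ and $[1:0:0]$.
\end{const}

One may think of $Y_0$ as the unit cotangent bundle of the holomorphic metric $s$.
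The characteristic foliation of $Y_0$ in the symplectic manifold $T^*S$ is then the geodesic flow of this metric.

\begin{prop}\label{prop:geodesic}
The threefold $Y$ is smooth, and the characteristic foliation of $Y_0\subset T^*S$ extends to a regular foliation $\sG$ of rank $1$ on $Y$. Its canonical class is
$$
K_\sG=p^*K_S+D.
$$
If $K_S$ is ample, then $K_\sG$ is big. If $\sK_1$ and $\sK_2$ are globally generated, then so is $\sO_Y(K_\sG)$.
\end{prop}

\begin{proof}
In adapted coordinates, $Y_0$ is defined by $f=\xi_1\xi_2-s$.
The Hamiltonian vector field of $f$ is
\begin{equation}\label{eq:v}
v=\xi_2\,\partial_{x_1}+\xi_1\,\partial_{x_2}+s_1\,\partial_{\xi_1}+s_2\,\partial_{\xi_2}.
\end{equation}
At a zero of $v$ on $Y_0$ we would have $\xi_1=\xi_2=0$ and $s=s_1=s_2=0$.
This cannot happen, because the divisor of $s$ is smooth.
So $df$ does not vanish on $Y_0$. Hence $Y_0$ is smooth, and $v$ generates a regular foliation on it.

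Next we work near the section $[0:1:0]$, the other one being symmetric.
Set $u=w/\xi_2$. In this chart $Y$ is the graph $\xi_1/\xi_2=s\,u^2$.
So $Y$ is smooth, with coordinates $(x_1,x_2,u)$, and $D=\{u=0\}$.
On $Y_0$ we have $\xi_2=1/u$ and $\xi_1=s\,u$. Thus \eqref{eq:v} gives
$v(x_1)=1/u$, $v(x_2)=s\,u$ and $v(u)=-s_2\,u^2$, that is,
\begin{equation}\label{eq:infinity}
u\,v=\partial_{x_1}+s\,u^2\,\partial_{x_2}-s_2\,u^3\,\partial_u .
\end{equation}
This vector field is holomorphic and vanishes nowhere. Therefore $\sG$ is regular on $Y$.

The local functions $f$ define a section of the pullback of $\sK_1\otimes\sK_2$ to $T^*S$.
Multiplying $f$ by a unit multiplies $v|_{Y_0}$ by the same unit.
So the local vector fields $v$ define a nowhere vanishing section of $\sG\otimes p^*\sO_S(K_S)$ over $Y_0$.
By \eqref{eq:infinity}, this section has a simple pole along $D$. This proves that $K_\sG=p^*K_S+D$.

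The divisor $D$ is effective and $p$-ample.
If $K_S$ is ample, then $p^*K_S+\varepsilon D$ is ample for $0<\varepsilon\ll1$, and so $K_\sG$ is big.
Finally, $\sO_Y(D)$ is a quotient of $p^*(\sK_1\oplus\sK_2\oplus\sO_S)^*$.
Hence $\sO_Y(K_\sG)$ is a quotient of $p^*\big(\sK_2\oplus\sK_1\oplus(\sK_1\otimes\sK_2)\big)$, which gives the last statement.
\end{proof}

\begin{rem}\label{rem:equivariance}
Let $\gamma$ be an automorphism of $S$ that preserves or exchanges $\sK_1$ and $\sK_2$, and fixes the symmetric differential $s$.
Its natural lift to $P$ preserves $Y$ and the symplectic form of $T^*S$.
Hence it induces an automorphism of $Y$ preserving $\sG$, which we still denote by $\gamma$.
\end{rem}


\section{Quotients by reflections}\label{section:reflections}

We keep the notation of Construction~\ref{const:Y}.

\begin{defn}
A \emph{reflection} of $(S,s)$ is an involution of $S$ that has a fixed point, exchanges $\sK_1$ and $\sK_2$, and fixes the symmetric differential $s$.
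Its fixed locus in $S$ is called its \emph{mirror}.
\end{defn}

\begin{say}[Local form of a reflection]\label{say:local}
Let $\sigma$ be a reflection with mirror $R$.
Near a point of $R$, choose a function $x_1$ such that $dx_1$ generates $\sK_1$, and set $x_2=x_1\circ\sigma$.
Then $(x_1,x_2)$ are adapted coordinates, and
$$
\sigma(x_1,x_2)=(x_2,x_1),\qquad s(x_1,x_2)=s(x_2,x_1),\qquad R=\{x_1=x_2\}.
$$
So $R$ is a smooth curve, possibly disconnected, and $S/\sigma$ is smooth.
Moreover, $R$ is transverse to both foliations of $S$.
It follows that each $\sK_i|_R$ is isomorphic both to $\Omega^1_R$ and to the conormal bundle of $R$.
Thus every component $R_j$ of $R$ satisfies
\begin{equation}\label{eq:mirror}
R_j^2=2-2g(R_j)\qquad\text{and}\qquad K_S\cdot R_j=4g(R_j)-4 .
\end{equation}
If $K_S$ is ample, we get $g(R_j)\ge2$ and $R_j^2<0$.
\end{say}

\begin{prop}\label{prop:reflection}
Let $\sigma$ be a reflection of $(S,s)$, and $\Sigma$ its fixed locus in $Y$.
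\begin{enumerate}
\item The set $\Sigma$ is a nonempty smooth curve contained in $Y_0$ and tangent to $\sG$.
\item If $K_S$ is ample, then $\sG$ has no nonconstant rational first integral.
\end{enumerate}
\end{prop}

\begin{proof}
We use the coordinates of \ref{say:local}.
Over a point of the mirror $R$, the involution acts by $[\xi_1:\xi_2:w]\mapsto[\xi_2:\xi_1:w]$.
Its fixed locus in this plane consists of the line $\{\xi_1=\xi_2\}$ and the point $[1:-1:0]$.
Neither $[1:-1:0]$ nor $[1:1:0]$ lies on $Y$. Hence
$$
\Sigma=\{x_1=x_2,\ \ \xi_1=\xi_2,\ \ \xi_1^2=s\}\subset Y_0 .
$$
This is a double cover of $R$, and it is smooth because it is the fixed locus of an involution of a manifold.
Since $s$ is symmetric, the vector field \eqref{eq:v} is $\sigma$-invariant.
So it is tangent to $\Sigma$, which proves (1).

Each component of $\Sigma$ is a compact leaf of $\sG$.
The normal bundle of $\Sigma$ in $Y$ is the $(-1)$-eigenbundle of $\sigma$ on $T_Y|_\Sigma$.
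Since $f=\xi_1\xi_2-s$ is $\sigma$-invariant, $df$ vanishes on the whole $(-1)$-eigenbundle of $T_{T^*S}|_\Sigma$.
So the normal bundle is spanned by $\partial_{x_1}-\partial_{x_2}$ and $\partial_{\xi_1}-\partial_{\xi_2}$.
The differential of $p$ maps it onto the pullback of the normal bundle of $R$ in $S$.
If $K_S$ is ample, this pullback has negative degree on each component of $\Sigma$ by \ref{say:local}.
Statement (2) now follows from Lemma~\ref{lemma:ziglin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmc}]
Let $s$ be the section in the statement, and $(Y,\sG)$ the foliated threefold of Proposition~\ref{prop:geodesic}.
Let $Y'$ be the blow-up of $Y$ along the fixed locus of $\sigma$, and set $X=Y'/\sigma$.
By Proposition~\ref{prop:reflection}(1) and Lemma~\ref{lemma:resolution}, $X$ is smooth and the induced foliation $\sF$ is regular.
The classes $K_\sF$ and $K_\sG$ have the same pullback to $Y'$, so $K_\sF$ is big.
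The very general leaf is Zariski dense by Proposition~\ref{prop:reflection}(2) and Theorem~\ref{thm:bonnet}.

The general fiber of $X\to S/\sigma$ is isomorphic to a general fiber of $p$, which is a smooth conic.
If $S/\sigma$ is rational, then $X$ is rationally connected by \cite[Corollary 1.3]{ghs}, and $\sF$ contradicts Touzet's conjecture.
\end{proof}

We record the numerical conditions that a rational quotient would have to satisfy.

\begin{prop}\label{prop:numerics}
In the setting of Theorem~\ref{thmc}, set $V=S/\sigma$ and $\beta=\sum_j\big(g(R_j)-1\big)$, where the $R_j$ are the components of the mirror.
Then $K_V^2=8\chi(\sO_V)-\beta$. If $V$ is rational, then $\beta\ge9$.
\end{prop}

\begin{proof}
Each $\sK_i$ is the conormal bundle of a regular foliation, so $c_1(\sK_i)^2=0$ by \cite{bott}.
Hence $K_S^2=2c_2(S)$, and Noether's formula gives $K_S^2=8\chi(\sO_S)$.
By \eqref{eq:mirror}, we have $R^2=-2\beta$ and $K_S\cdot R=4\beta$.
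The formulae for double covers then give
$$
\chi(\sO_S)=2\chi(\sO_V)+\beta\qquad\text{and}\qquad 2K_V^2=(K_S-R)^2=16\chi(\sO_V)-2\beta .
$$

Suppose that $V$ is rational, and let $B\subset V$ be the image of a component of $R$.
Then $B^2<0$ and $g(B)\ge2$, so $K_V\cdot B>0$.
If $-K_V$ were effective, then $-(K_V+B)$ would be effective too, whereas $h^0(V,K_V+B)=g(B)\ge2$.
Thus $h^0(V,-K_V)=h^0(V,2K_V)=0$, and the Riemann--Roch formula gives $1+K_V^2\le0$.
\end{proof}

The classification in \cite{cf} is carried out under the assumption $K_V^2>0$, so it does not address the following.

\begin{question}\label{question}
In the setting of Theorem~\ref{thmc}, can the surface $S/\sigma$ be rational?
\end{question}


\section{A billiard on a quartic del Pezzo surface}\label{section:example}

We now divide by a group generated by several reflections whose mirrors cross.

\begin{say}[Humbert curves]\label{say:humbert}
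Fix distinct complex numbers $a_1,\ldots,a_5$, and let $C\subset\p^4$ be the curve
$$
\sum_{i=1}^5 z_i^2=\sum_{i=1}^5 a_iz_i^2=\sum_{i=1}^5 a_i^2z_i^2=0 .
$$
Any three columns of the matrix of coefficients are linearly independent.
So at most one coordinate vanishes at each point of $C$, and $C$ is smooth.
It is a canonical curve of genus $5$.
Let $\omega_i$ be a holomorphic $1$-form on $C$ corresponding to the coordinate $z_i$.

The group $G=\{\pm1\}^5/\{\pm1\}$, of order $16$, acts on $C$ by changing signs.
Each $\omega_i$ is an eigenvector for $G$, with eigenvalues $\pm1$.
Let $\lambda_i\in G$ be the element changing the sign of $z_i$, and set $Z_i=C\cap\{z_i=0\}$.
The set $Z_i$ is a single orbit of $8$ points, each with stabilizer $\{1,\lambda_i\}$.
All other points of $C$ have trivial stabilizer.

The map $z\mapsto[z_1^2:\cdots:z_5^2]$ sends $C$ onto a line.
The coordinates of $\p^4$ restrict on this line to pairwise non-proportional linear forms $\ell_1,\ldots,\ell_5$.
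\end{say}

\begin{const}\label{const:X}
Set $S=C\times C$, and let $\sK_1$ and $\sK_2$ be the pullbacks of $\Omega^1_C$ under the two projections.
Let $G$ act diagonally on $S$, let $\sigma$ exchange the factors, and set $\Gamma=G\times\langle\sigma\rangle$.
This group has order $32$.

The five symmetric differentials $\omega_i\boxtimes\omega_i\in H^0(S,\sK_1\otimes\sK_2)$ are $\Gamma$-invariant.
They have no common zero, because at most two of them vanish at any point of $S$.
We fix a general linear combination
$$
s=\sum_{i=1}^5c_i\,\omega_i\boxtimes\omega_i .
$$
By Bertini's theorem, the divisor of $s$ is smooth. It also avoids the finite sets $Z_i\times Z_i$.

Let $(Y,\sG)$ be the foliated threefold associated to $(S,s)$ in Section~\ref{section:geodesic}.
The group $\Gamma$ acts on $(Y,\sG)$ by Remark~\ref{rem:equivariance}.
For each $g\in G$, the element $g\sigma$ is a reflection of $(S,s)$ whose mirror is the graph of $g$.
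We denote by $\Sigma_g\subset Y_0$ its fixed curve.
\end{const}

\begin{lemma}\label{lemma:del_pezzo}
The quotient $V=S/\Gamma$ is a smooth del Pezzo surface of degree $4$.
\end{lemma}

\begin{proof}
The differentials $\omega_i\boxtimes\omega_i$ define a $\Gamma$-invariant morphism
$$
\varphi:S\to\p^4,\qquad (z,z')\mapsto[y_1:\cdots:y_5]=[z_1z_1':\cdots:z_5z_5'].
$$
It is finite, since $\varphi^*\sO(1)\simeq\sO_S(K_S)$ is ample.

The five tensors $\ell_i\otimes\ell_i$ lie in a $3$-dimensional space of symmetric tensors, and any three of them are linearly independent.
So the linear relations among them form a space of dimension $2$, and every nonzero relation involves at least four of them.
A relation $\sum e_i\,\ell_i\otimes\ell_i=0$ gives a quadric $\sum e_iy_i^2=0$ containing $\varphi(S)$.
We obtain a pencil of diagonal quadrics, all of rank at least $4$.
Its base locus is therefore a smooth del Pezzo surface of degree $4$, and it coincides with $\varphi(S)$.

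Since $K_S^2=2\cdot 8^2=128$, the degree of $S\to\varphi(S)$ is $32$, which is the order of $\Gamma$.
Hence $V\to\varphi(S)$ is finite and birational onto a smooth surface, so it is an isomorphism.
\end{proof}

\begin{lemma}\label{lemma:stabilizers}
The curves $\Sigma_g$, for $g\in G$, are pairwise disjoint, and each point of $\Sigma_g$ has stabilizer $\{1,g\sigma\}$ in $\Gamma$.
Outside these curves, exactly $640$ points of $Y$ have nontrivial stabilizer.
At each of them the stabilizer has order $2$, and its generator acts by $-1$ on the tangent space.
\end{lemma}

\begin{proof}
Let $g\in G\setminus\{1\}$ fix a point $y\in Y$.
By \ref{say:humbert}, we have $g=\lambda_i$ and $p(y)\in Z_i\times Z_i$ for some $i$.
Choose adapted coordinates centered at $p(y)$ in which $\lambda_i(x_1,x_2)=(-x_1,-x_2)$.
Then $\lambda_i$ acts on the fiber of $P$ by $[\xi_1:\xi_2:w]\mapsto[-\xi_1:-\xi_2:w]$.
The fixed point $[0:0:1]$ does not lie on $Y$, because $s$ does not vanish at $p(y)$.
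So the fixed points of $\lambda_i$ on this fiber of $Y$ are its two points on $D$.
In the coordinates $(x_1,x_2,u)$ of \eqref{eq:infinity}, and in the symmetric ones, $\lambda_i$ acts by $-1$.
In this way we find $5\cdot 8^2\cdot 2=640$ points.

By Proposition~\ref{prop:reflection}(1), no element of $\Gamma\setminus G$ fixes a point of $D$.
So each of these $640$ points has stabilizer of order $2$.
We have also shown that $G$ acts freely on $Y_0$.
Since $G$ has index $2$ in $\Gamma$, the stabilizer of a point of $Y_0$ has order at most $2$.
This gives the first statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
Let $b:Y'\to Y$ be the blow-up along the disjoint union of the curves $\Sigma_g$, and let $q:Y'\to X=Y'/\Gamma$ be the quotient.
Denote by $\sG'$ and $\sF$ the foliations induced by $\sG$ on $Y'$ and $X$, and by $\pi:X\to V$ the morphism induced by $p$.
Since $\Gamma$ acts faithfully on $S$, the general fiber of $\pi$ is a smooth conic.

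\begin{step}
We prove (1) and (3).

By Lemma~\ref{lemma:stabilizers} and Proposition~\ref{prop:reflection}(1), we may apply Lemma~\ref{lemma:resolution} near each point of each $\Sigma_g$.
So $X$ is smooth and $\sF$ is regular away from the images of the $640$ points of Lemma~\ref{lemma:stabilizers}.
These points form $640/16=40$ orbits, and their images are points of type $\frac12(1,1,1)$.
At each of them a neighborhood in $Y$ is an orbifold chart, on which $\sG$ is regular.
\end{step}

\begin{step}
We prove (4) and (5).

Lemma~\ref{lemma:resolution} gives $q^*K_\sF=b^*K_\sG$ outside a finite set, and hence on all of $Y'$.
The line bundles $\sK_i$ are globally generated and $K_S$ is ample.
So $K_\sG$ is nef and big by Proposition~\ref{prop:geodesic}, and the same holds for $K_\sF$.

A rational first integral of $\sF$ pulls back to a rational first integral of $\sG$.
It is therefore constant by Proposition~\ref{prop:reflection}(2), and (5) follows from Theorem~\ref{thm:bonnet}.
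\end{step}

\begin{step}
We show that $X_\reg$ is rationally connected.

Let $V_0\subset V$ be the complement of the images of the singular points of $X$, and set $X_0=\pi^{-1}(V_0)\subset X_\reg$.
Let $x$ and $x'$ be general points of $X$.
By Lemma~\ref{lemma:del_pezzo}, $V$ is a blow-up of $\p^2$ at five points.
The line of $\p^2$ joining the images of $x$ and $x'$ is a general line.
So it lifts to a smooth rational curve $L\subset V_0$ through $\pi(x)$ and $\pi(x')$.

Let $L_0\subset L$ be the open subset over which the fibers of $\pi$ are smooth conics. It contains $\pi(x)$ and $\pi(x')$.
By Tsen's theorem, $\pi^{-1}(L_0)\to L_0$ has a section, so it is the projectivization of a vector bundle.
Hence it is trivial over an open subset containing $\pi(x)$ and $\pi(x')$, and it has a rational section through $x$ and $x'$.
This section extends to a morphism $L\to X_0$, because $\pi$ is proper.
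\end{step}

\begin{step}
We show that $X_\reg$ is simply connected.

The map $\pi_1(X_0)\to\pi_1(X_\reg)$ is surjective, so it is enough to treat $X_0$.
We use \cite[Lemma 1.5]{nori}, which says the following.
Let $M\to N$ be a dominant morphism of smooth varieties with connected general fiber $F$.
Suppose that, outside a subset of codimension at least $2$ in $N$, every fiber contains a point at which the morphism is smooth.
Then $\pi_1(F)\to\pi_1(M)\to\pi_1(N)\to1$ is exact.

Let $B\subset V_0$ be a general hyperplane section of $V$.
The surface $\pi^{-1}(B)$ is smooth by Bertini's theorem, and $\pi^{-1}(B)\to B$ has a section by Tsen's theorem.
Along this section the fibers of $\pi$ are smooth of dimension $1$, so $\pi$ is smooth there.
Thus the image of the smooth locus of $\pi|_{X_0}$ is an open subset of $V$ containing the ample curve $B$.
Its complement is therefore finite, and Nori's lemma applies to $X_0\to V_0$.
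Both $\p^1$ and $V_0$ are simply connected, and hence so is $X_0$.
Together with Step 3, this proves (2).\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corb}]
Keep the notation of the previous proof, and set $m=n-3$.
Let $W\to Y'$ be the fiber product of $m$ copies of the $\p^1$-bundle $\p_{Y'}(\sO_{Y'}\oplus\sG')$.
The group $\Gamma$ acts on $W$, and it preserves the inverse image of $\sG'$, which is a regular foliation of codimension $2$.
Set $X_n=W/\Gamma$, with the induced foliation.

By Lemma~\ref{lemma:resolution}, the line bundle $\sG'$ is the equivariant pullback of $\sF$ over $X_\reg$.
So the inverse image $U\subset X_n$ of $X_\reg$ is the fiber product of $m$ copies of $\p_{X_\reg}(\sO\oplus\sF)$.
On $U$ the foliation is the inverse image of $\sF$.
Hence it is regular there, and its very general leaves are Zariski dense.
The manifold $U$ is simply connected.
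It is rationally connected, because a projective bundle over $\p^1$ has a section through any two points lying in distinct fibers.
Both properties pass from $U$ to the smooth locus of $X_n$.

At each of the $640$ points of Lemma~\ref{lemma:stabilizers}, the generator of the stabilizer acts by $-1$ on the tangent space, and thus on the fiber of $\sG'$.
So it has $2^m$ fixed points in the corresponding fiber of $W$, and it acts by $-1$ on the tangent space of $W$ at each of them.
Therefore the singular locus of $X_n$ consists of $40\cdot2^m$ points of type $\frac12(1,\ldots,1)$.
Near these fibers $W$ provides orbifold charts, so the foliation is regular in the orbifold sense.
\end{proof}


\begin{thebibliography}{DPPT26}

\bibitem[AC17]{ac}
E.~Amerik and F.~Campana, \emph{Characteristic foliation on non-uniruled smooth divisors on hyperk\"ahler manifolds}, J. Lond. Math. Soc. (2) \textbf{95} (2017), 115--127.

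\bibitem[AD13]{ad}
C.~Araujo and S.~Druel, \emph{On Fano foliations}, Adv. Math. \textbf{238} (2013), 70--118.

\bibitem[Bon06]{bonnet}
P.~Bonnet, \emph{Minimal invariant varieties and first integrals for algebraic foliations}, Bull. Braz. Math. Soc. (N.S.) \textbf{37} (2006), 1--17.

\bibitem[Bot70]{bott}
R.~Bott, \emph{On a topological obstruction to integrability}, Global Analysis, Proc. Sympos. Pure Math., vol.~16, Amer. Math. Soc., 1970, 127--131.

\bibitem[Bru97]{brunella}
M.~Brunella, \emph{Feuilletages holomorphes sur les surfaces complexes compactes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997), 569--594.

\bibitem[CF18]{cf}
N.~Cancian and D.~Frapporti, \emph{On semi-isogenous mixed surfaces}, Math. Nachr. \textbf{291} (2018), 264--283.

\bibitem[DEL97]{del}
R.~Donagi, L.~Ein and R.~Lazarsfeld, \emph{Nilpotent cones and sheaves on K3 surfaces}, Birational algebraic geometry, Contemp. Math., vol.~207, Amer. Math. Soc., 1997, 51--61.

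\bibitem[Dru17]{druel}
S.~Druel, \emph{Regular foliations on weak Fano manifolds}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{26} (2017), 207--217.

\bibitem[DPPT26]{dppt}
S.~Druel, J.~V.~Pereira, B.~Pym and F.~Touzet, \emph{Bondal's conjecture in dimension five}, arXiv:2606.03424.

\bibitem[FMST26]{fmst}
T.~Fassarella, W.~Mendson, J.~P.~dos Santos and F.~Touzet, \emph{Foliations with small singular set in arbitrary characteristic}, arXiv:2607.18571.

\bibitem[Fig22]{figueredo}
J.~P.~Figueredo, \emph{Codimension one regular foliations on rationally connected threefolds}, Bull. Braz. Math. Soc. (N.S.) \textbf{53} (2022).

\bibitem[GHS03]{ghs}
T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[HV10]{hv}
J.-M.~Hwang and E.~Viehweg, \emph{Characteristic foliation on a hypersurface of general type in a projective symplectic manifold}, Compos. Math. \textbf{146} (2010), 497--506.

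\bibitem[LN02]{lins_neto}
A.~Lins Neto, \emph{Some examples for the Poincar\'e and Painlev\'e problems}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{35} (2002), 231--266.

\bibitem[Nor83]{nori}
M.~V.~Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 305--344.

\bibitem[Zig82]{ziglin}
S.~L.~Ziglin, \emph{Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics.~I}, Funct. Anal. Appl. \textbf{16} (1982), 181--189.

\end{thebibliography}

\end{document}
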